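\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\bfe}[1]{\emph{\bfseries#1}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\loss}{\mathit{loss}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Price of Stability of Unweighted\\ Fractional Hedonic Games Is Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a fractional hedonic game the vertices of a graph form coalitions, and each
of them wants to be adjacent to as large a fraction of its coalition as
possible. For unweighted undirected graphs with $n$ vertices the price of
stability of these games was known to lie between $1+\sqrt6/2\approx 2.22$ and
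$O(n)$, and it was open whether it is bounded by a constant. We show that it is
$\Theta(n)$. This holds already on graphs of treewidth two, although the price
of stability is $1$ on trees and at most $4$ on triangle-free graphs.

We also rate the deviations from a social optimum by their
\bfe{appeal factor}, the ratio of private gain to social loss that Apt and
Sch\"afer introduced to compute the selfishness level of a game. We bound from
below the appeal factors that can occur in a sparse graph. We then construct
games in which a single deviation, whose appeal factor is of this smallest
possible order, rules out all efficient equilibria. For even $n$ their price of
stability stays linear when each player adds at most $\frac1{4n}$ times the
social welfare to her payoff, and it equals $1$ when she adds at least
$\frac5{4n}$ times the social welfare. Finally, the same construction shows
that the welfare of a best Nash stable partition is NP-hard to approximate
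within a factor $n/420$, which is optimal up to the constant.
\end{abstract}

\begin{flushright}
\emph{For want of a nail the shoe was lost.}\\ Proverb
\end{flushright}

\section{Introduction}

People who are free to choose their group need not end up in the groups that
serve them best collectively. A standard model of this conflict is the
\emph{fractional hedonic game} \citep{ABBHOP19}. The players are the vertices
of a friendship graph, and the payoff of a player is the number of her friends
in her coalition divided by the size of the coalition. A newcomer therefore
helps her friends and harms all other members. A partition is \emph{Nash
stable} if nobody gains by changing her coalition.

Stable partitions exist for a simple reason: nobody wants to leave the
coalition of all players. In a sparse graph, however, this partition has
constant social welfare, while a partition into pairs of friends can have
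linear welfare. So the price of anarchy is linear. The interesting question is
whether there is always \emph{some} stable partition that is nearly optimal,
that is, whether the price of stability is bounded. \citet{BFFMM18} showed that
this is so for triangle-free graphs, proved a lower bound of $2$ for general
graphs, and left open the gap between this bound and the trivial upper bound
$O(n)$. The lower bound was raised to $1+\sqrt6/2$ by \citet{KKPP21}. We are
not aware of any later improvement of either bound.

We close this gap by showing that the trivial upper bound has the right order.

We also study the \emph{selfishness level} of \citet{AS14}. It measures
how much weight the players have to put on the social welfare before a social
optimum becomes an equilibrium. It is computed by listing the profitable
deviations from an optimum and dividing, for each of them, the gain of the
deviator by the loss to society. Apt and Sch\"afer observed that these ratios,
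the \emph{appeal factors}, can be tiny in a game whose price of stability is
huge. The games in our lower bound are of this kind. The players need not have
any strong reason to leave the optimum. One negligible gain is enough, provided
that no efficient outcome is free of such gains.

To illustrate this, take two adjacent players $g$ and $h$, each at the centre
of a star with $m$ vertices, and let $g$ also be a friend of all leaves of $h$.
By joining the star of $h$, player $g$ raises her payoff from $\frac{m-1}{m}$
to $\frac{m}{m+1}$. One could try to remove this incentive by moving some
leaves from $h$ to $g$, but then these leaves want to go back. Both wishes can
be met only if the two coalitions differ in size by exactly one, and this is
impossible for reasons of parity. So the two stars merge, and the payoff of $h$
drops to $\frac12$.

So far only a constant factor is lost. But $h$ is now dissatisfied, and she
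would join any coalition of two or more of her friends. We attach to $h$ a long
path, which carries almost all of the optimal welfare, and make her a friend of
all its vertices. Then the path cannot organize itself without attracting $h$.
Hence one of its vertices belongs to the large coalition of $g$ or of $h$. That
vertex has a tiny payoff, so it would join any small coalition next to it. This
effect travels along the path and destroys all its welfare.

\subsection{Our Contributions}

Our results, summarized in Table~\ref{tab:summary}, are the following.

\begin{enumerate}
\item We compute (in Section~\ref{sec:def}) the social loss caused by a
deviation.

It follows that in a sparse graph every appeal factor is $\Omega(1/n)$, so that
a smaller amount of altruism creates no new equilibria.

\item We characterize (in Section~\ref{sec:charac}) the efficient Nash stable
partitions of a family of graphs built around the deviation described above.

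The family is obtained by attaching two stars to an arbitrary connected graph
$F$. Every stable partition either has welfare below $5$ or splits $F$ into
coalitions whose size is bounded by a number of our choice. The proof is a
direct combinatorial argument.

\item We conclude (in Section~\ref{sec:pos}) that the price of stability is
$\Theta(n)$.

The graphs have treewidth two. In particular they are planar and contain no
$K_4$. In view of the known bounds for trees and triangle-free graphs, neither
the treewidth nor the clique number can be lowered.

\item We determine (in Section~\ref{sec:level}) the selfishness level of these
games exactly.

Up to constant factors, they have both the largest possible price of stability
and the smallest positive selfishness level possible at treewidth two.

\item We prove (in Section~\ref{sec:hard}) that a best Nash stable partition is
hard to approximate within a linear factor.
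\end{enumerate}

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem} & \textbf{Known before} & \textbf{This paper}\\
\hline\hline
Price of stability, trees & $1$ & \\
Price of stability, triangle-free & at most $4$ & \\
Price of stability, treewidth two & $O(n)$ & $\Theta(n)$\\
Price of stability, all graphs & $1+\sqrt6/2$ to $O(n)$ & $\Theta(n)$\\
Best Nash stable partition & NP-hard & NP-hard within $n/420$\\
\hline
\end{tabular}
\caption{\label{tab:summary}Fractional hedonic games on unweighted undirected
graphs.}
\end{center}
\end{table}

\subsection{Related Work}

Fractional hedonic games were introduced by Aziz, Brandt and Harrenstein in
2014; see \citet{ABBHOP19}. That work is mainly concerned with the core. The
games on unweighted undirected graphs, which are the subject of this paper, are
called \emph{simple symmetric} there.

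The papers nearest to ours are those of \citet{BFFMM18} and \citet{KKPP21}. The
former initiated the study of the efficiency of Nash stable partitions. Besides
the bounds mentioned above, it shows that the price of stability is $1$ on
unweighted trees and that finding a best Nash stable partition is NP-hard. It
also gives a linear lower bound for \emph{weighted} graphs, by means of a star
with one heavy edge. The latter paper improves the unweighted lower bound and
shows that the price of stability is $1$ when the girth is at least five.

The idea of diluting a coalition with pendant vertices, which have to follow
their only neighbour, comes from this earlier work. In the weighted star the
dilution costs a linear factor because the welfare is concentrated on one edge.
Without weights no player has payoff above $1$, so linearly many coalitions
have to be destroyed at once. The new ingredients that achieve this are the
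parity obstruction, the dissatisfied player $h$, and the propagation along a
connected graph.

From \citet{AS14} we take the altruistic versions of a game, the appeal factor
and the formula for the selfishness level. Their games with a prescribed
selfishness level and a prescribed price of stability are variants of the
Prisoner's Dilemma; they do not consider coalition formation. The price of
stability itself is due to \citet{SS03} and \citet{ADK08}.

Two variants of the model should be distinguished from ours. In
\emph{modified} fractional hedonic games \citep{Ols12} a player does not count
herself in the size of her coalition. There the price of stability on
unweighted graphs is $1$ \citep{KKPP21}, so our result shows that this small
change of the payoffs matters by a linear factor. In the \emph{altruistic
hedonic games} of \citet{NRRRS16} a player cares about the opinions of her
friends, and not about the social welfare.

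\section{Fractional Hedonic Games and Altruism}
\label{sec:def}

We first fix the model and then examine what a single deviation does to the
social welfare.

\subsection{Definition}

Let $G$ be a simple undirected graph with $n$ vertices and at least one edge.
For a set $X$ of vertices let $e(X)$ be the number of edges inside $X$, and let
$d(i,X)$ be the number of neighbours of the vertex $i$ in $X$.

In the \bfe{fractional hedonic game} on $G$, also denoted by $G$, the players
are the vertices. Each of them chooses a label from $\{1,\dots,n\}$, and the
players with a common label form a \bfe{coalition}. We identify a joint
strategy with the resulting partition $\pi$ and write $\pi(i)$ for the
coalition of $i$. The payoffs and the \bfe{social welfare} are
\[
p_i(\pi):=\frac{d(i,\pi(i))}{|\pi(i)|},
\qquad
\SW(\pi):=\sum_i p_i(\pi)=\sum_{X\in\pi}\frac{2e(X)}{|X|}.
\]
A partition of maximum social welfare is a \bfe{social optimum}.

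In a \bfe{deviation} a player $i$ moves to a set $B$ that is either another
coalition or empty. Her payoff becomes $d(i,B)/(|B|+1)$. If $\pi'$ is the new
partition, we put
\[
\gain:=p_i(\pi')-p_i(\pi),\qquad \loss:=\SW(\pi)-\SW(\pi').
\]
The deviation is \bfe{profitable} if $\gain>0$. A partition without profitable
deviations is \bfe{Nash stable}. The \bfe{price of stability} is the optimal
social welfare divided by the largest social welfare of a Nash stable
partition.

The next notions are those of \citet{AS14}. For $\alpha\ge0$ the
\bfe{altruistic version} $G(\alpha)$ of $G$ has the payoffs $p_i+\alpha\SW$.
Thus a deviation pays in $G(\alpha)$ iff $\gain>\alpha\cdot\loss$. The social
welfare of $G(\alpha)$ is $(1+\alpha n)\SW$, so its price of stability can be
computed with $\SW$. The \bfe{selfishness level} of $G$ is the infimum of those
$\alpha$ for which some social optimum is a Nash equilibrium of $G(\alpha)$.
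The \bfe{appeal factor} of a profitable deviation with $\loss>0$ is
$\gain/\loss$. We use the following result.

\begin{theorem}[{\citealp[Lemma 1 and Theorem 4]{AS14}}]\label{thm:AS}
In a finite game, a social optimum is a Nash equilibrium of $G(\alpha)$ iff
every profitable deviation from it has positive loss and appeal factor at most
$\alpha$. The selfishness level is the least $\alpha\ge0$ for which this holds
for some social optimum, and it is infinite if there is no such $\alpha$.
\end{theorem}

Two small examples show how these notions behave.

\begin{example}\textbf{A path}\\
On the path with four vertices the coalition of all players is Nash stable and
has welfare $\frac32$. The perfect matching has welfare $2$, is optimal and is
also Nash stable. So the price of stability is $1$ and the selfishness level
is $0$.
\end{example}

\begin{example}\textbf{Two stars}\\
Let $g$ and $h$ be adjacent. Let $y_1,y_2$ be adjacent to both of them, and let
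$z_1,z_2$ be adjacent to $g$ only. The partition into $\{g,z_1,z_2\}$ and
$\{h,y_1,y_2\}$ has welfare $\frac83$. If $g$ joins the second coalition she
gains $\frac34-\frac23=\frac1{12}$, and the welfare drops to $\frac52$. So this
deviation has appeal factor $\frac12$. Moving $y_1$ to the coalition of $g$
satisfies $g$, but $y_1$ then has payoff $\frac14$ and can obtain $\frac13$ by
returning. The only Nash stable partition is the coalition of all players, with
welfare $\frac73$.
\end{example}

\subsection{Properties}

We recall the upper bound that we are going to match; see \citet{BFFMM18}.

\begin{proposition}\label{prop:upper}
A Nash stable partition with welfare at least $1$ can be found in polynomial
time, and the price of stability is at most $n$.
\end{proposition}

\begin{proof}
The partition into connected components is Nash stable, since every deviation
yields payoff $0$. A component with an edge has average degree at least $1$,
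and this is its contribution to the welfare. No partition has welfare above
$n$.
\end{proof}

The gain and the loss of a deviation are linked by a simple identity. Put
\[
\rho(X):=\frac{2e(X)}{|X|(|X|+1)}\quad\text{for }X\neq\emptyset,
\qquad \rho(\emptyset):=0 .
\]

\begin{lemma}\label{lem:loss}
If player $i$ moves from the coalition $A$ to $B$, then
\[
\loss=\rho(B)-\rho(A\setminus\{i\})-2\,\gain .
\]
\end{lemma}

\begin{proof}
Adding $i$ to a nonempty set $X$ that does not contain her changes the welfare
of this set by
\[
\frac{2e(X)+2d(i,X)}{|X|+1}-\frac{2e(X)}{|X|}
=\frac{2d(i,X)}{|X|+1}-\rho(X).
\]
The right-hand side is also the correct value, $0$, for $X=\emptyset$. Subtract
its value for $X=B$ from its value for $X=A\setminus\{i\}$.
\end{proof}

Call $G$ \bfe{$\delta$-sparse} if $2e(X)\le\delta|X|$ for all sets $X$ of
vertices. In such a graph appeal factors cannot be arbitrarily small.

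\begin{proposition}\label{prop:sparse}
Let $G$ be $\delta$-sparse and let $0\le\alpha\le\frac1{\delta n}$.
\begin{enumerate}
\item[(i)] Every appeal factor in $G$ exceeds $\frac1{\delta n}$.
\item[(ii)] Every Nash equilibrium of $G(\alpha)$ is Nash stable in $G$.
\item[(iii)] If $G$ is connected, then the coalition of all players is a Nash
equilibrium of $G(\alpha)$.
\item[(iv)] The selfishness level of $G$ is either $0$ or at least
$\frac1{\delta n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sparsity gives $\rho(X)\le\delta/(|X|+1)$ for every $X$. Consider a profitable
deviation from $A$ to $B$. Its gain is a positive difference of fractions with
denominators $|B|+1$ and $|A|$, so $\gain\ge 1/(n(|B|+1))$. By
Lemma~\ref{lem:loss},
\[
\loss<\rho(B)\le\frac{\delta}{|B|+1}\le\delta n\cdot\gain .
\]
This proves (i). It also shows that the deviation pays in $G(\alpha)$, whatever
the sign of its loss, which proves (ii). Statement (iv) follows from (ii).

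For (iii), a player who leaves the coalition of all players has
$\gain\le-1/n$. By Lemma~\ref{lem:loss} we have $\loss\ge-\delta/n$. Hence
$\gain-\alpha\cdot\loss\le(\alpha\delta-1)/n\le0$.
\end{proof}

\section{A Characterization Result}
\label{sec:charac}

We now define the graphs on which all our lower bounds rest. Let $F$ be a
connected graph with $f\ge2$ vertices and maximum degree at most $\Delta$. Let
$y$ and $z$ be integers such that
\begin{equation}\label{eq:par}
y\ge z,\qquad y+z\text{ is even},\qquad z+1>(\Delta+1)f .
\end{equation}
The graph $H(F,y,z)$ is obtained from $F$ by adding two vertices $g$ and $h$,
called the \bfe{hubs}, a set $Y$ of $y$ vertices and a set $Z$ of $z$ vertices.
The new edges are the following:
\begin{itemize}
\item $g$ is adjacent to $h$ and to all vertices of $Y\cup Z$;
\item $h$ is adjacent to all vertices of $Y$ and of $F$.
\end{itemize}
We write $K:=\{g,h\}\cup Y\cup Z$ and
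\[
\kappa:=\left\lfloor\frac{y+1}{z+1}\right\rfloor .
\]

The following lemma says that the hubs sit in large coalitions, and that $F$
either stays away from these coalitions or is absorbed by them entirely.

\begin{lemma}\label{lem:spread}
Let $\pi$ be Nash stable in $H(F,y,z)$, and put $C:=\pi(g)$ and $C':=\pi(h)$,
where possibly $C=C'$.
\begin{enumerate}
\item[(i)] We have $Z\subseteq C$ and $Y\subseteq C\cup C'$.
\item[(ii)] If $C\ne C'$ and $Y$ meets $C$, then $|C|\le|C'|+1$.
\item[(iii)] Both $C$ and $C'$ have at least $z+1$ members.
\item[(iv)] Either all vertices of $F$ lie in $C\cup C'$, or none does.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A player who has no neighbour in her coalition has payoff $0$ and gains by
joining a neighbour. So every player shares her coalition with a neighbour.

(ii) A player in $Y\cap C$ has payoff $1/|C|$, and she would obtain
$1/(|C'|+1)$ in $C'$.

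(iii) By (i) we have $|C|\ge z+1$. Suppose that $C'\neq C$. If
$Y\subseteq C'$, then $|C'|\ge y+1\ge z+1$. Otherwise $Y$ meets $C$. Then
$|C|\ge z+2$, and (ii) gives $|C'|\ge z+1$.

(iv) Suppose otherwise. As $F$ is connected, it has an edge $vw$ such that
$v\in C\cup C'$ and the coalition $B$ of $w$ is neither $C$ nor $C'$. By (i),
$B$ consists of vertices of $F$. It does not contain $v$, so $|B|\le f-1$.
Hence $v$ obtains at least $1/f$ by moving to $B$. But $v$ has at most
$\Delta+1$ neighbours, so by (iii) and \eqref{eq:par} her present payoff is at
most $(\Delta+1)/(z+1)<1/f$. This is a contradiction.
\end{proof}

We can now describe all stable partitions whose welfare is not small.

\begin{theorem}\label{thm:char}
Consider the game on $H(F,y,z)$, where \eqref{eq:par} holds.
\begin{enumerate}
\item[(i)] If $\pi$ is Nash stable and $\SW(\pi)\ge5$, then $K$ is a coalition
of $\pi$, and the other coalitions form a Nash stable partition of $F$ into
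sets of size at most $\kappa$.
\item[(ii)] Conversely, $K$ together with any Nash stable partition of $F$ into
sets of size at most $\kappa$ is Nash stable.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K$ is a coalition, then $h$ has payoff $(y+1)/(y+z+2)$. By joining a set of
$s$ vertices of $F$ she obtains $s/(s+1)$, and
\begin{equation}\label{eq:h}
\frac{s}{s+1}\le\frac{y+1}{y+z+2}
\iff s(z+1)\le y+1
\iff s\le\kappa .
\end{equation}

(i) Define $C$ and $C'$ as in Lemma~\ref{lem:spread}. Suppose first that all
vertices of $F$ lie in $C\cup C'$. Then there are no other coalitions. An edge
inside a coalition $X$ contributes $2/|X|$ to the welfare. So the edges at $g$
contribute less than $2$ in total, and so do the edges at $h$. The graph $F$
has at most $\Delta f/2$ edges. By Lemma~\ref{lem:spread}(iii) and
\eqref{eq:par} they contribute at most $\Delta f/(z+1)<1$. Thus $\SW(\pi)<5$,
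contrary to the assumption.

By Lemma~\ref{lem:spread}(i) and (iv) we therefore have $C\cup C'=K$. Suppose
that $C\neq C'$. Player $g$ is adjacent to all other members of $K$, and she
does not want to move to $C'$. So
\[
\frac{|C|-1}{|C|}\ge\frac{|C'|}{|C'|+1},
\qquad\text{that is,}\qquad |C|\ge|C'|+1 .
\]
If $Y\subseteq C'$, then $|C'|=y+1\ge z+1=|C|$, which contradicts this
inequality. Hence $Y$ meets $C$, and Lemma~\ref{lem:spread}(ii) gives
$|C|=|C'|+1$. But then $|K|=y+z+2$ is odd, contradicting \eqref{eq:par}.

So $K$ is a coalition and the other coalitions partition $F$. Their payoffs,
and the deviations among them, are those of the game on $F$. Hence they form a
Nash stable partition of $F$. By \eqref{eq:h} each of them has size at most
$\kappa$.

(ii) The players in $K\setminus\{h\}$ have no neighbours outside $K$, so they
have no profitable deviation. Neither has $h$, by \eqref{eq:h}. In a Nash
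stable partition of the connected graph $F$ every player has positive payoff,
and hence payoff at least $1/f$. By joining $K$ she would obtain only
$1/(|K|+1)<1/f$. Her other deviations are deviations in the game on $F$.
\end{proof}

\section{Applications}
\label{sec:appl}

We apply Theorem~\ref{thm:char} twice. With $\kappa=1$ it excludes all
efficient stable partitions. With $\kappa=4$ it makes them hard to find.

\subsection{The Price of Stability}
\label{sec:pos}

Let $n\ge70$. Let $f$ be the largest integer such that $7f+2\le n$ and $n-f$ is
even, and put $m:=(n-f)/2$. Then
\begin{equation}\label{eq:fm}
f\ge\frac{n-15}{7},\qquad m\ge3f+1,\qquad m\ge\frac{3n}{7}\ge30 .
\end{equation}
Let $P$ be the path with $f$ vertices, and define
\[
G_n:=H(P,\,m-1,\,m-1).
\]
This graph has $n$ vertices. It satisfies \eqref{eq:par} with $\Delta=2$, and
$\kappa=1$.

\begin{theorem}\label{thm:pos}
For every $n\ge70$ the graph $G_n$ has treewidth two and price of stability
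greater than $n/70$. Consequently, the worst-case price of stability of
fractional hedonic games on unweighted undirected graphs with $n$ vertices is
$\Theta(n)$.
\end{theorem}

Informally, all stable partitions of $G_n$ are within a constant factor of the
coalition of all players. So here the freedom to choose the equilibrium is of
almost no help.

\begin{proof}
List the vertices in the order $g$, $h$, $Y$, $Z$, $P$, with the vertices of
$P$ in their natural order. The earlier neighbours of each vertex form a clique
of size at most two. So $G_n$ has treewidth at most two, and exactly two
because it contains a triangle. The same ordering shows that $G_n$ is
$4$-sparse.

The partition of $P$ into singletons is not Nash stable, and $\kappa=1$. By
Theorem~\ref{thm:char}(i), every Nash stable partition of $G_n$ therefore has
welfare less than $5$.

On the other hand, consider the partition into the two stars $\{g\}\cup Z$ and
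$\{h\}\cup Y$, the edges of a maximum matching of $P$, and possibly one
singleton. By \eqref{eq:fm} its welfare is
\[
4-\frac4m+\left\lfloor\frac f2\right\rfloor
\ \ge\ 3+\frac{n-22}{14}\ >\ \frac n{14}.
\]
So the price of stability exceeds $n/70$. The matching upper bound is
Proposition~\ref{prop:upper}.
\end{proof}

\subsection{The Selfishness Level}
\label{sec:level}

Next we ask how much altruism repairs the game $G_n$. For simplicity we take
$n$, and hence $f$, to be even.

\begin{theorem}\label{thm:level}
Let $n\ge70$ be even.
\begin{enumerate}
\item[(i)] The selfishness level of $G_n$ is $\frac1{2m-4}$, which is at most
$\frac5{4n}$.
\item[(ii)] For $\alpha\ge\frac1{2m-4}$ the price of stability of $G_n(\alpha)$
is $1$.
\item[(iii)] For $0\le\alpha\le\frac1{4n}$ the game $G_n(\alpha)$ has a Nash
equilibrium, and its price of stability exceeds $n/70$.
\end{enumerate}
\end{theorem}

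Thus the price of stability falls from $\Theta(n)$ to $1$ while $\alpha$ grows
by a factor of five. By Proposition~\ref{prop:sparse}(iv), no $4$-sparse graph
with $n$ vertices has a positive selfishness level below $\frac1{4n}$.

To apply Theorem~\ref{thm:AS} we need to know the social optima. Let $\pi^*$
consist of $\{g\}\cup Z$, $\{h\}\cup Y$ and the edges of the perfect matching
of $P$. Its welfare is $f/2+4-4/m$.

\begin{claim}\label{cla:opt}
The partition $\pi^*$ is the only social optimum of $G_n$.
\end{claim}

\begin{proof}
Take any partition. We bound separately the contribution of the edges of $P$
and that of the edges at the hubs. The latter is always less than $4$.

Let $X$ be a coalition with $j\ge1$ vertices of $P$. It contains at most $j-1$
edges of $P$. If $X$ contains no hub, these edges contribute at most
$2(j-1)/j\le j/2$, and the contribution equals $j/2$ only if $X$ consists of
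two adjacent vertices of $P$. If $X$ contains a hub, they contribute at most
\[
\frac{2(j-1)}{j+1}
=\frac j2-\frac13-\frac{(j-2)(3j-5)}{6(j+1)}
\le\frac j2-\frac13 .
\]
So if a hub shares a coalition with a vertex of $P$, the welfare is less than
$f/2+4-1/3$. Since $m\ge30$, this is less than $\SW(\pi^*)$.

Assume now that no hub shares a coalition with a vertex of $P$. The edges of
$P$ contribute at most $f/2$, with equality only for the perfect matching.
There are two cases for the hubs.

If they lie in different coalitions, of sizes $s$ and $s'$, then $s+s'\le2m$.
The edges at the hubs contribute at most $4-2/s-2/s'\le4-4/m$. Equality
requires that $s=s'=m$ and that each hub is adjacent to all other members of
her coalition. Then the two coalitions are $\{h\}\cup Y$ and $\{g\}\cup Z$.

If the hubs lie in a common coalition with $y'\le m-1$ vertices of $Y$ and $z'$
vertices of $Z$, then the edges at the hubs contribute
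\[
\frac{2(1+2y'+z')}{2+y'+z'}
=4-\frac{6+2z'}{2+y'+z'}
\le4-\frac{6+2z'}{m+1+z'}
\le4-\frac6{m+1}<4-\frac4m .
\]
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
We list the profitable deviations from $\pi^*$.

A vertex of $P$ has payoff $\frac12$ and obtains at most $\frac13$ by
deviating. A vertex of $Y\cup Z$ has payoff $\frac1m$ and obtains at most
$\frac1{m+1}$. Player $h$ has payoff $\frac{m-1}m$ and obtains at most
$\frac23$. So only $g$ can gain, and only by joining $\{h\}\cup Y$.

For this deviation
\[
\gain=\frac m{m+1}-\frac{m-1}m=\frac1{m(m+1)} .
\]
Further, $\rho(\{h\}\cup Y)=2(m-1)/(m(m+1))$ and $\rho(Z)=0$. So by
Lemma~\ref{lem:loss}
\[
\loss=\frac{2(m-1)-2}{m(m+1)}=\frac{2m-4}{m(m+1)} .
\]
The appeal factor is therefore $1/(2m-4)$. By \eqref{eq:fm} we have
$2m-4\ge6n/7-4\ge4n/5$. Statements (i) and (ii) now follow from
Claim~\ref{cla:opt} and Theorem~\ref{thm:AS}.

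For (iii), recall that $G_n$ is connected and $4$-sparse. By
Proposition~\ref{prop:sparse}(ii) and (iii), the game $G_n(\alpha)$ has a Nash
equilibrium, and all its Nash equilibria are Nash stable in $G_n$. The bound
then follows from Theorem~\ref{thm:pos}.
\end{proof}

\subsection{Finding a Best Stable Partition}
\label{sec:hard}

Even when an efficient stable partition exists, it can be hard to find one that
is substantially better than the trivial partition of
Proposition~\ref{prop:upper}.

\begin{theorem}\label{thm:hard}
Given a connected graph with $n$ vertices, it is NP-hard to distinguish between
the following two cases:
\begin{itemize}
\item some Nash stable partition has welfare greater than $n/84$;
\item every Nash stable partition has welfare less than $5$.
\end{itemize}
Hence, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm
approximates the welfare of a best Nash stable partition within a factor
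$n/420$.
\end{theorem}

Proposition~\ref{prop:upper} achieves the factor $n$, so the result is tight up
to the constant. We need two auxiliary statements. The first is a standard
reduction \citep[Theorem~3.7]{GJ79}, which we repeat in order to check the
additional properties.

\begin{claim}\label{cla:tri}
It is NP-hard to decide whether the vertices of a connected $K_4$-free graph of
maximum degree at most $6$ can be partitioned into triangles.
\end{claim}

\begin{proof}
Exact cover by $3$-sets is NP-complete even if every element lies in at most
three of the given triples \citep[Problem SP2]{GJ79}. We may assume that every
element lies in some triple.

Take the elements as vertices. For each triple $\{x_1,x_2,x_3\}$ add new
vertices $a_j,b_j,c_j$ for $j=1,2,3$, and add the edges of the triangles
$x_ja_jb_j$, $a_jb_jc_j$ and $c_1c_2c_3$. There are no other triangles. Only
the edges $a_jb_j$ lie in two triangles, so there is no $K_4$.

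In a partition into triangles the nine new vertices of a triple are covered
either by the three triangles $a_jb_jc_j$, or by $c_1c_2c_3$ and the three
triangles $x_ja_jb_j$. So these partitions correspond to the exact covers.

Finally, choose a vertex $a_1$ in each component and join the chosen vertices
by a path. The new edges lie in no triangle, and all degrees are at most $6$.
\end{proof}

\begin{claim}\label{cla:twins}
In a Nash stable partition, two adjacent players whose other neighbours
coincide belong to the same coalition.
\end{claim}

\begin{proof}
Suppose that such players $u$ and $v$ lie in different coalitions, and let $B$
be the coalition of $v$. Since $d(v,B)<|B|$, stability gives
\[
p_u\ \ge\ \frac{d(u,B)}{|B|+1}=\frac{d(v,B)+1}{|B|+1}
\ >\ \frac{d(v,B)}{|B|}=p_v .
\]
By symmetry also $p_v>p_u$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
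Let $T$ be a graph as in Claim~\ref{cla:tri}, with $t$ vertices. For each
vertex $v$ of $T$ add a new clique $Q_v$ with four vertices, and join $v$ to
three of them. The resulting graph $F$ is connected, has $f=5t$ vertices and
has maximum degree at most $\Delta=9$. Put
\[
z:=12f-1,\qquad y:=48f-1 .
\]
Then \eqref{eq:par} holds, $\kappa=4$, and $H(F,y,z)$ is a connected graph with
$n=61f=305t$ vertices.

Suppose that $T$ has a partition into triangles. These triangles and the
cliques $Q_v$ form a Nash stable partition of $F$. Indeed, a vertex $v$ of $T$
has payoff $\frac23$. She would obtain $\frac35$ in $Q_v$, and at most
$\frac24$ in another triangle because $T$ is $K_4$-free. A member of $Q_v$ has
payoff $\frac34$ and would obtain at most $\frac14$ elsewhere. By
Theorem~\ref{thm:char}(ii), adding the coalition $K$ gives a Nash stable
partition of $H(F,y,z)$. Its welfare is at least
\[
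3t+\frac{2t}3=\frac{11n}{915}>\frac n{84}.
\]

Conversely, suppose that $H(F,y,z)$ has a Nash stable partition with welfare at
least $5$. By Theorem~\ref{thm:char}(i), the graph $F$ has a Nash stable
partition into sets of size at most $4$. Fix a vertex $v$ of $T$. By
Claim~\ref{cla:twins} the three neighbours of $v$ in $Q_v$ lie in one
coalition. The fourth vertex of $Q_v$ has no other neighbours in $F$, so it
lies in this coalition too. By the bound on the sizes, $Q_v$ is itself a
coalition.

The remaining coalitions therefore partition $T$. Every vertex $v$ of $T$ has
payoff at least $\frac35$, since she could join $Q_v$. In a coalition of size
at most $4$, all payoffs are at least $\frac35$ only if the coalition is a
triangle or a $K_4$. As $T$ is $K_4$-free, it is partitioned into triangles.

This proves the first statement. The second follows because the ratio of the
two thresholds is $n/420$.
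\end{proof}

\section{Extensions and Future Research Directions}

We have determined the order of the price of stability of unweighted fractional
hedonic games and the order of approximability of their best stable partitions.
We did not try to optimize the constants, and their exact values remain
unknown.

\subsection{Extensions}

Theorem~\ref{thm:pos} also gives a lower bound at a fixed level of altruism.
Let $0<\alpha\le\frac1{280}$ and put $n:=\lfloor\frac1{4\alpha}\rfloor$, so
that $n\ge70$. The proof of Theorem~\ref{thm:level}(iii) does not use the
parity of $n$. So $G_n(\alpha)$ has a Nash equilibrium, and its price of
stability exceeds $n/70$. Hence no bound on the price of stability of the
altruistic versions can be better than $\Omega(1/\alpha)$.

\subsection{Future Research Directions}

The following questions are not answered by our methods.

\subsubsection{A Fixed Level of Altruism}

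Is the bound $\Omega(1/\alpha)$ tight among the games $G(\alpha)$ that have a
Nash equilibrium? Our construction cannot give more, since its only profitable
deviation from the optimum has appeal factor $\Theta(1/n)$. We have no upper
bound that is independent of $n$.

\subsubsection{Approximate Stability}

The optimum of $G_n$, for even $n$, is destroyed by a gain of order $1/n^2$. It
would be interesting to know whether, for every fixed $\varepsilon>0$, each
graph has a partition within a constant factor of the optimum in which no
player can multiply her payoff by more than $1+\varepsilon$.

\subsubsection{Other Classes of Graphs}

Our graphs have two vertices of linear degree, and these have linearly many
common neighbours. We do not know whether the price of stability is bounded on
outerplanar graphs or on graphs of bounded degree.

\begin{thebibliography}{99}

\bibitem[Anshelevich et~al.(2008)]{ADK08}
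E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler and
T.~Roughgarden. The price of stability for network design with fair cost
allocation. \emph{SIAM Journal on Computing} 38(4), 2008.

\bibitem[Apt and Sch\"afer(2014)]{AS14}
K.~R. Apt and G.~Sch\"afer. Selfishness level of strategic games.
\emph{Journal of Artificial Intelligence Research} 49, 2014.

\bibitem[Aziz et~al.(2019)]{ABBHOP19}
H.~Aziz, F.~Brandl, F.~Brandt, P.~Harrenstein, M.~Olsen and D.~Peters.
Fractional hedonic games. \emph{ACM Transactions on Economics and Computation}
7(2), 2019.

\bibitem[Bil\`o et~al.(2018)]{BFFMM18}
V.~Bil\`o, A.~Fanelli, M.~Flammini, G.~Monaco and L.~Moscardelli. Nash stable
outcomes in fractional hedonic games: existence, efficiency and computation.
\emph{Journal of Artificial Intelligence Research} 62, 2018.

\bibitem[Garey and Johnson(1979)]{GJ79}
M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability: A Guide to
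the Theory of NP-Completeness}. W.~H. Freeman, 1979.

\bibitem[Kaklamanis et~al.(2021)]{KKPP21}
C.~Kaklamanis, P.~Kanellopoulos, K.~Papaioannou and D.~Patouchas. On the price
of stability of some simple graph-based hedonic games. \emph{Theoretical
Computer Science} 855, 2021. The results on fractional hedonic games first
appeared in \emph{Proc.\ SAGT}, 2016.

\bibitem[Nguyen et~al.(2016)]{NRRRS16}
N.-T. Nguyen, A.~Rey, L.~Rey, J.~Rothe and L.~Schend. Altruistic hedonic games.
In \emph{Proc.\ AAMAS}, 2016.

\bibitem[Olsen(2012)]{Ols12}
M.~Olsen. On defining and computing communities. In \emph{Proc.\ CATS}, 2012.

\bibitem[Schulz and Stier-Moses(2003)]{SS03}
A.~S. Schulz and N.~E. Stier-Moses. On the performance of user equilibria in
traffic networks. In \emph{Proc.\ SODA}, 2003.

\end{thebibliography}

\end{document}
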